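\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\title[Super-resolution of analytic inclusions]{H\"older stability and super-resolution at analytic inclusions in transmission problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

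\begin{document}

\begin{abstract}
We study the reconstruction of a penetrable inclusion in $\R^d$, $d\ge3$, from its generalized polarization tensors in electrostatics, or from its scattering coefficients at one acoustic frequency. This problem is exponentially unstable in classes of smooth shapes. We prove that it is nevertheless H\"older stable at every inclusion with real-analytic boundary and connected exterior, and that the coefficients of order at most $N$ fix such an inclusion up to an error $e^{-cN}$. At every contrast and frequency, the competing inclusion may range over a uniformly Lipschitz class. It may be an arbitrary measurable set if only the refractive index jumps, if the inclusion conducts better than the background in electrostatics, and in an explicit range of acoustic parameters. The proof constructs a combination of measurements whose first shape derivative vanishes, and shows that it is coercive for all measurable perturbations near the boundary. The estimate fails at a generic $C^\infty$ inclusion.
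\end{abstract}

\maketitle

\section{Introduction}

This paper is about the resolution with which the shape of an inhomogeneous inclusion can be recovered from scattered fields, in electrostatics and in acoustics at one fixed frequency. Let $D\subset\R^d$ be the true inclusion and $E$ a candidate made of the same material. Let $\delta_N(E)$ denote the discrepancy between their generalized polarization tensors (GPTs), or their scattering coefficients (SCs), of order at most $N$. We show that if $d\ge3$ and $D$ has a real-analytic boundary and a connected exterior, then
\begin{equation}\label{intro}
|D\triangle E|\le C\big(\delta_N(E)+e^{-N}\big)^{\theta},
\end{equation}
with $C,\theta>0$ independent of $E$ and $N$. At all contrasts and frequencies this holds for uniformly Lipschitz $E$, and also for the Hausdorff distance of the boundaries. For a large set of parameters it holds for \emph{every measurable} $E$ in a fixed ball. The precise statement is Theorem \ref{main}.

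GPTs and SCs are standard descriptors of an inclusion \cite{AK}. Ammari, Chow and Liu \cite{ACL} analysed their first shape derivative for $C^{4,\alpha}$ boundaries. They argued that it is amplified at points of high mean curvature, proposed this as a route to super-resolution, and left rough shapes open. For the nonlinear problem, uniqueness goes back to Isakov \cite{Is88}. Logarithmic stability for $C^{1,\alpha}$ inclusions is due to Alessandrini and Di Cristo \cite{AD}; see \cite{DiC} for acoustics. Di Cristo and Rondi \cite{DR}, following Mandache \cite{Man}, showed that the modulus is at best logarithmic in classes defined by a $C^l$ bound. Power-type estimates are known when both unknowns lie in a finite-dimensional family, such as polyhedra \cite{ABFV} or an analytically parametrized family \cite{Car}. Improvements on the logarithm are also known under analyticity assumptions involving both unknowns; see \cite{Is93} for sound-soft obstacles and \cite{LTS} for potentials. Planar algebraic domains can be identified from finitely many GPTs \cite{APST}. To our knowledge, nothing better than a logarithm was available for $d\ge3$ when the competitor ranges over a class of finite smoothness. For measurable coefficients even uniqueness is delicate: the recent preprint \cite{OAI} constructs two bounded scalar conductivities in three dimensions with the same boundary data.

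The estimate \eqref{intro} changes the expected picture in two ways. First, $N$ orders of data locate the whole boundary to within $e^{-cN}$, although fields of order $N$ oscillate only on the scale $1/N$. Second, in the measurable case no regularization is needed, since any set that fits the data is close to $D$. There is no conflict with \cite{DR}, because our constants depend on $D$. The mechanism is invisible to a linearized analysis. A rapidly oscillating deformation of $\partial D$ has an exponentially small effect on the data at first order. At second order it has an effect of definite sign, which no other deformation can cancel.

We detect this effect by a dual certificate, an idea familiar from the super-resolution of point sources \cite{CF}. The closest result in spirit is Putinar's H\"older estimate for the linear moment problem at a principal semi-algebraic set \cite{Put}. In the transmission problem the leading effect of a small perturbation depends on its microstructure \cite{CV}, and multiple scattering is as strong as the linear term. We therefore use a signed sum of energies whose positive part is normal to $\partial D$ and whose negative part is tangential. The classical harmonic and arithmetic mean bounds for composites then point in the same direction, and their defects control the multiple scattering. We also use the monotonicity method \cite{KSS,HPS}, quantitative Runge approximation \cite{RS}, and Calder\'on's exponential solutions \cite{Cal}.

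Section 2 introduces the data and states the main theorem. Section 3 confines the competitor to a neighbourhood of $D$. Section 4 constructs the certificate, and Section 5 carries out the second-order sensitivity analysis. Section 6 proves the theorem and discusses its consequences and limits.

\section{Transmission problems with measurable inclusions}

In this section we treat electrostatics and acoustics together, state the main result, and prove two auxiliary lemmas.

\subsection{Generalized polarization tensors and scattering coefficients}

Fix $d\ge3$, $\omega\ge0$, $k,q>0$ and radii $R<R'<R_1$. Put $\kappa=k-1$ and $\varrho=\omega^2(q-1)$, and assume $(\kappa,\varrho)\ne(0,0)$. For a measurable set $E\subset B_R$ consider
\begin{equation}\label{pde}
\nabla\cdot(\gamma_E\nabla u)+\omega^2n_Eu=0,\qquad \gamma_E=1+\kappa\chi_E,\quad n_E=1+(q-1)\chi_E .
\end{equation}
Electrostatics is the case $\omega=0$. In the acoustic notation of \cite{ACL}, $k=\mu_0/\mu_1$, $q=\epsilon_1/\epsilon_0$ and $\omega=k_0$. A \emph{free solution} is a solution of $(\Delta+\omega^2)f=0$.

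Let $\Omega=B_{R'}$ and $H=H^1(\Omega)$. Let $T_\omega$ be the exterior Dirichlet-to-Neumann map on $\partial\Omega$ for outgoing solutions (decaying ones if $\omega=0$). Define the bilinear forms
\[
a_E(u,v)=\int_\Omega(\gamma_E\nabla u\cdot\nabla v-\omega^2n_Euv)-\int_{\partial\Omega}(T_\omega u)v,\qquad
b_E(u,v)=\int_E(\kappa\nabla u\cdot\nabla v-\varrho uv).
\]
We split $a_E=a_E^0+c_E$, where $a_E^0(u,v)=\int_{\R^d}\gamma_E\nabla u\cdot\nabla v$ and $u,v$ are extended as decaying harmonic functions. The norm $\|u\|_E=a_E^0(u,\bar u)^{1/2}$ is equivalent to that of $H$, uniformly in $E$. Since $T_\omega-T_0$ is bounded on $L^2(\partial\Omega)$,
\begin{equation}\label{compact}
|c_E(u,v)|\le C|u|_*|v|_*,\qquad |u|_*:=\|u\|_{L^2(\Omega)}+\|u\|_{L^2(\partial\Omega)} ,
\end{equation}
and $|\cdot|_*$ is compact on $H$.

For a free solution $f\in H$, the total field is $u_f^E=f+\phi$, where $a_E(\phi,\cdot)=-b_E(f,\cdot)$. We set
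\[
\cM_E(f,g)=b_E(u_f^E,g).
\]
These definitions make sense even if $a_E$ has a kernel. By Rellich's lemma an element $\phi_0$ of the kernel vanishes outside $B_R$, so $b_E(f,\phi_0)=0$ for all free $f$. Hence $\phi$ exists by the Fredholm alternative, and $\cM_E$ does not depend on its choice. We fix a choice that is linear in $f$.

Let $\cH$ be the space of free solutions in $L^2(B_{R_1})$, with that norm, denoted $\|f\|$. It has the orthogonal basis $|x|^lY_l$ if $\omega=0$, and $|x|^{1-d/2}J_{l+d/2-1}(\omega|x|)Y_l$ if $\omega>0$, where $Y_l$ runs over a basis of spherical harmonics of degree $l$. Up to normalization, the entries of $\cM_E$ in this basis are the GPTs and the SCs. Let $\cH_N$ be the span of the modes with $l\le N$, and $f^N$ the orthogonal projection of $f$ onto $\cH_N$. Then $\|f-f^N\|_H\le Ce^{-cN}\|f\|$.

\subsection{The main result}

Throughout, $D$ is a nonempty open set with $\overline D\subset B_R$. Its boundary $\Sigma$ is a real-analytic hypersurface with $D$ on one side, and $\R^d\setminus\overline D$ is connected. The set $D$ itself may be disconnected. For $N\in\mathbb N\cup\{\infty\}$, with $\cH_\infty=\cH$, put
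\[
\delta_N(E)=\sup\big\{|\cM_E(f,g)-\cM_D(f,g)|:\ f,g\in\cH_N,\ \|f\|,\|g\|\le1\big\},\qquad\delta(E)=\delta_\infty(E).
\]

\begin{Theorem}\label{main}
There are a compact set $K\subset D$ and constants $C,\theta>0$ such that, for every measurable $E\subset B_R$ and every $N\in\mathbb N\cup\{\infty\}$,
\begin{equation}\label{mainest}
|D\triangle E|\le C\big(\delta_N(E)+e^{-N}+|K\setminus E|\big)^\theta .
\end{equation}
One can take $K=\emptyset$ in each of the following cases:
\begin{enumerate}
\item[(a)] $k=1$, with arbitrary $\omega>0$ and $q\ne1$;
\item[(b)] $k>1$ and $1/k<q<k$, with arbitrary $\omega>0$;
\item[(c)] $k>1$ and $0\le\omega<\omega_0$, for some $\omega_0=\omega_0(D,k,q)>0$.
\end{enumerate}
\end{Theorem}

The term $|K\setminus E|$ counts only holes of $E$ deep inside $D$. It disappears for Lipschitz competitors (Corollary \ref{lip}).

\subsection{Perturbation and approximation lemmas}

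Let $t$ be the signed distance to $\Sigma$, negative in $D$, and let $D_r=\{t<r\}$. Near $\Sigma$ put $\nu=\nabla t$; the subscript $\tau$ denotes components orthogonal to $\nu$. We write
\[
\gamma=\gamma_D,\quad u_f=u_f^D,\quad\eta=\chi_E-\chi_D,\quad m=|D\triangle E|,\quad b=b_E-b_D,
\]
and $\|u\|_\eta^2=\int|\eta|(\kappa^2|\nabla u|^2+|u|^2)$. The form $a_D$ has no kernel, by Rellich's lemma and unique continuation.

From now on a \emph{solution} means a solution of \eqref{pde} with $E=D$ in an open set containing $\overline D$. Every solution $u$ equals $u_f$ for a free solution $f$ in the same set: take $f=u-\phi$, where $\phi$ is outgoing and $a_\emptyset(\phi,\cdot)=-b_D(u,\cdot)$. On any fixed ball,
\begin{equation}\label{scat}
\|u_f-f\|_{H^1}\le C\|f\|_{H^1(D)} .
\end{equation}
Testing the equation of each scattered field with the other one gives
\begin{equation}\label{recip}
\cM_E(f,g)-\cM_{E'}(f,g)=(b_E-b_{E'})(u_f^E,u_g^{E'}).
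\end{equation}
For $u,u'$ of class $H^1$ on an open set containing $D\triangle E$, define
\begin{equation}\label{defE}
\cE(u,u')=b(u+w_u,u'),\qquad\text{where }a_E(w_u,\cdot)=-b(u,\cdot).
\end{equation}
We use this when $a_E$ is invertible, or when $u=u_f$ and $w_u=u_f^E-u_f$. By \eqref{recip},
\begin{equation}\label{data}
\cE(u_f,u_g)=\cM_E(f,g)-\cM_D(f,g).
\end{equation}

\begin{Lemma}\label{small}
There are $m_0,c,C>0$ such that the following hold when $|D\triangle E|,|D\triangle E'|\le m_0$.
\begin{enumerate}
\item[(i)] $a_E$ has a uniformly bounded inverse, and $|\cE(u,u')|\le C\|u\|_\eta\|u'\|_\eta$.
\item[(ii)] $\sup_u|w_u|_*/\|u\|_\eta\to0$ as $m\to0$.
\item[(iii)] $|\cM_E(f,g)-\cM_{E'}(f,g)|\le C|E\triangle E'|^c\|f\|\|g\|$.
\item[(iv)] $|\cM_E(f,g)-\cM_E(f^N,g^N)|\le Ce^{-cN}\|f\|\|g\|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $|D\triangle E_j|\to0$, that $w_j$ is bounded in $H$, and that $a_{E_j}(w_j,\varphi)\to0$ for each $\varphi$. Every weak limit of $w_j$ lies in the kernel of $a_D$, so $|w_j|_*\to0$. Together with \eqref{compact}, this proves (i) by contradiction. Applied to $w_u/\|u\|_\eta$ it proves (ii), because $|b(u,\varphi)|\le C\|u\|_\eta\|\varphi\|_\eta$. Meyers' theorem \cite{Mey} and (i) give $\|u_f^E\|_{W^{1,p}(B_R)}\le C\|f\|$ for some $p>2$ independent of $E$. So (iii) follows from \eqref{recip} and H\"older's inequality. Finally, (i) gives $|\cM_E(f,g)|\le C\|f\|_H\|g\|_H$, whence (iv).
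\end{proof}

The next lemma is a version of the quantitative Runge theorem of \cite{RS}.

\begin{Lemma}\label{runge}
Let $A$ be compact with connected complement, and let $O\subset B_{R_1}$ be an open neighbourhood of $A$. There are a compact neighbourhood $A'\subset O$ of $A$ and $C,\sigma>0$ with the following property. For every free solution $g$ with $\|g\|_{L^2(O)}\le1$ and every $\eps\in(0,1)$, there is a free solution $h$ in $B_{2R_1}$ with
\[
\|g-h\|_{L^2(A')}\le\eps,\qquad\|h\|_{L^2(B_{2R_1})}\le C\eps^{-\sigma}.
\]
\end{Lemma}

\begin{proof}
Choose $A'$ with connected complement, and $\zeta\in C_c^\infty(O)$ equal to $1$ near $A'$. For $\psi\in L^2(A')$ let $\Psi=\Phi*\psi$, where $\Phi$ is a fundamental solution of $\Delta+\omega^2$. Then
\[
\Big|\int\psi g\Big|=\Big|\int\Psi\,(\Delta+\omega^2)(\zeta g)\Big|\le C\sup_{\supp\nabla\zeta}|\Psi| .
\]
Let $[\psi]$ be the supremum of $|\int\psi h|$ over free solutions with $\|h\|_{L^2(B_{2R_1})}\le1$. On a fixed ball away from $B_{2R_1}$ we have $|\Psi|\le C[\psi]$. On compact subsets of $\R^d\setminus A'$ we have $|\Psi|\le C\|\psi\|_{L^2}$. The three-balls inequality along chains of balls in $\R^d\setminus A'$ gives, for some $a\in(0,1)$,
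\[
\Big|\int\psi g\Big|\le C\|\psi\|_{L^2}^{1-a}[\psi]^a\le\eps\|\psi\|_{L^2}+C\eps^{-\sigma}[\psi].
\]
The Hahn--Banach theorem gives the assertion.
\end{proof}

By \eqref{scat} and elliptic regularity, any solution near such a set $A\supset\overline D$ is a limit of total fields $u_h$, both in $H^1$ near $A$ and in $C^1(\overline D)$.

\section{Localization of the competing inclusion}

In this section we show that small data force $m$ to be small, and that the part of $E$ far from $D$ obeys a H\"older bound. Put $A_+=E\setminus D$ and $A_-=D\setminus E$.

\begin{Lemma}\label{mono}
There are $\eps_0,C>0$, independent of $E$, such that if $|w_u|_*\le\eps_0\|u\|_\eta$, then
\begin{align}
\int_{A_\pm}|\nabla u|^2&\le C\Big(\int_{A_\mp}|\nabla u|^2+\int_{D\triangle E}|u|^2+|\cE(u,\bar u)|\Big)&&\text{if }k\ne1,\label{M1}\\
\int_{A_\pm}|u|^2&\le C\Big(\int_{A_\mp}|u|^2+|\cE(u,\bar u)|\Big)&&\text{if }k=1.\label{M2}
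\end{align}
\end{Lemma}

\begin{proof}
Write $w=w_u$, $L=\|\eta u\|_{L^2}$ and $G^2=\int\kappa^2\eta^2|\nabla u|^2/\gamma_E$. By \eqref{defE},
\[
\overline{\cE(u,\bar u)}=b(u,\bar u)+b(u,\bar w)=b(u,\bar u)-a_E(w,\bar w).
\]
If $k=1$, the first equality gives $|\int\eta|u|^2|\le C\eps_0L^2+C|\cE(u,\bar u)|$, and \eqref{M2} follows.

Let $k\ne1$. Since $a_E(w,\bar w)=-b(u,\bar w)$, we have
\[
\|w\|_E^2\le(G+CL)\|w\|_E+C\eps_0^2(G+L)^2,
\]
so that $\|w\|_E^2\le(1+C\eps_0)G^2+C_{\eps_0}L^2$. With $\mathcal L=L^2+|\cE(u,\bar u)|$, the second equality gives
\[
-C\eps_0G^2-C_{\eps_0}\mathcal L\le\int\kappa\eta|\nabla u|^2\le(1+C\eps_0)G^2+C_{\eps_0}\mathcal L .
\]
Let $I_\pm=\int_{\{\pm\kappa\eta>0\}}|\kappa||\nabla u|^2$. The middle term is $I_+-I_-$, and
\[
G^2\le\big(1-\min(k,1/k)\big)I_++CI_- .
\]
For small $\eps_0$ we obtain $I_\pm\le C(I_\mp+\mathcal L)$, which is \eqref{M1}.
\end{proof}

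\begin{Proposition}\label{qual}
If $N_j\to\infty$ and $\delta_{N_j}(E_j)\to0$, then $|D\triangle E_j|\to0$.
\end{Proposition}

\begin{proof}
Pass to a subsequence along which the characteristic functions of $E_j\setminus D$ and $D\setminus E_j$ converge weak-$*$ to $\vartheta_+$ and $\vartheta_-$. We must show that $\vartheta_\pm=0$.

Given $\eps>0$, there is a subspace $H_0\subset H$ of finite codimension $N_0$, independent of $E$, on which $|w|_*\le\eps\|w\|_E$. Fix $\eps$ small. If $w_u\in H_0$, then \eqref{compact} and \eqref{defE} give $\|w_u\|_E\le C\|u\|_\eta$, and Lemma \ref{mono} applies.

Let $F\subset\cH_M$, with $M<\infty$, have dimension $N_0+1$. For each $j$ choose a unit vector $f\in F$ such that $u=u_f$ has $w_u\in H_0$. Write $\bar u=u_g$, with $\|g\|\le C$. Splitting $g=g^{N_j}+(g-g^{N_j})$ and using the bound on $w_u$, we get
\[
|\cE(u,\bar u)|\le C\big(\delta_{N_j}(E_j)+e^{-cN_j}\big)\to0 .
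\]
By compactness of the unit sphere of $F$, some $u=u_f$ with $0\ne f\in F$ satisfies both inequalities
\begin{equation}\label{Minf}
\int\vartheta_\pm|\nabla u|^2\le C\int\vartheta_\mp|\nabla u|^2+C\int(\vartheta_++\vartheta_-)|u|^2 .
\end{equation}
If $k=1$, these are replaced by $\int\vartheta_\pm|u|^2\le C\int\vartheta_\mp|u|^2$.

Let $A$ be the union of $\overline D\cup\supp\vartheta_+$ and the bounded components of its complement. By Lemma \ref{runge} and compactness again, \emph{any $N_0+1$ solutions near $A$ have a nontrivial linear combination satisfying these inequalities}.

Suppose $\vartheta_+\ne0$. Follow a path in $\R^d\setminus\overline D$ from infinity to $\supp\vartheta_+$, and stop just before it first meets that set. This gives $y\notin A$ and a number $s_1$ with
\[
\dist(y,\supp\vartheta_+)<s_1<s_2:=\dist(y,\overline D).
\]
Use polar coordinates $(\rho,\hat x)$ centred at $y$, and consider the multipoles $h=h_l(\rho)Y(\hat x)$, where $Y$ is a spherical harmonic of degree $l$. By the large-order asymptotics of Hankel functions, we can normalize them so that $h_l\sim\rho^{2-d-l}$ and $h_l'\sim-l\rho^{1-d-l}$ as $l\to\infty$, locally uniformly in $\rho>0$. Hence $|\nabla h|\ge cl|h|$ on $A$. For large $l$, if $u_h$ satisfies the inequalities above, then \eqref{scat} gives
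\begin{equation}\label{up}
\int\vartheta_+|h|^2\le C\|h\|_{H^1(D)}^2\le Cl^2s_2^{-2l}\|Y\|_{L^2}^2 .
\end{equation}
On the other hand,
\[
\int\vartheta_+|h|^2\ge cs_1^{-2l}\int_{\mathbb S^{d-1}}\varphi|Y|^2,\qquad\varphi(\hat x)=\int_0^{s_1}\vartheta_+(y+\rho\hat x)\rho^{d-1}d\rho .
\]
The function $\varphi\ge0$ is bounded and has positive mean $\bar\varphi$. On harmonics of degree $l$, the form $\int\varphi|Y|^2$ has eigenvalues in $[0,\sup\varphi]$, and their average is $\bar\varphi$ by the addition theorem. So a fixed proportion of them exceed $\bar\varphi/2$. The dimension tends to infinity with $l$ because $d\ge3$. For large $l$ we therefore have $N_0+1$ multipoles of which no nontrivial combination satisfies \eqref{up}. Hence $\vartheta_+=0$.

Now $A=\overline D$. Put $\omega_1^2=\omega^2q/k$ and consider $u=e^{\lambda x_1}v(x_2,\dots,x_d)$, where $v$ is entire and $(\Delta+\lambda^2+\omega_1^2)v=0$. These functions form an infinite-dimensional space. By the Cauchy--Kovalevskaya theorem they extend from $D$ to solutions near $\overline D$. They satisfy $|\nabla u|\ge\lambda|u|$. For large $\lambda$, the inequalities above give $\vartheta_-|u|^2=0$ for a nonzero analytic $u$. Thus $\vartheta_-=0$.
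\end{proof}

\begin{Proposition}\label{ext}
For each $r>0$ there are $C,c>0$ such that $|E\setminus D_r|\le C\delta(E)^c$ whenever $m$ is sufficiently small.
\end{Proposition}

\begin{proof}
Let $\delta$ be a small positive upper bound for $\delta(E)$. It suffices to estimate $|E\cap U|$ for a small closed ball $U$ disjoint from $\overline D$, since finitely many such balls cover $\overline{B_R}\setminus D_r$.

Suppose $k\ne1$. By Lemmas \ref{small}(ii) and \ref{mono}, \eqref{scat} and \eqref{data}, every $h\in\cH$ satisfies
\begin{equation}\label{star}
\|\nabla h\|_{L^2(A_+)}\le C\big(\|h\|_{L^2(A_+)}+e(h)\big),\qquad e(h)=\|h\|_{H^1(D)}+\delta^{1/2}\|h\| .
\end{equation}
For an integer $J>\omega$, let $g=0$ near $\overline D$ and $g=\exp(iJx_1+\sqrt{J^2-\omega^2}\,x_2)$ near $U$. Apply Lemma \ref{runge} to $C^{-J}g$ on $\overline D\cup U$, and multiply back by $C^J$. Interior estimates for the resulting $h$ give
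\[
e(\partial_1^jh)\le(CJ)^J(\eps+\delta^{1/2}\eps^{-\sigma})\quad(0\le j<J),\qquad\sup_U|\partial_1^J(h-g)|\le(CJ)^J\eps .
\]
Apply \eqref{star} successively to $h,\partial_1h,\dots,\partial_1^{J-1}h$. Since $|\partial_1^Jg|\ge(J/C)^J$ on $U$, we obtain
\[
|E\cap U|^{1/2}\le C^J\big(J^{-J}\eps^{-\sigma}+\eps+\delta^{1/2}\eps^{-\sigma}\big).
\]
Take $\eps=\delta^{1/(2+2\sigma)}$ and $J=\lfloor c_0|\log\delta|\rfloor$, with $c_0$ so small that $C^J\le\eps^{-1/2}$. As $J^{-J}$ decays faster than any power of $\delta$, we get $|E\cap U|\le C\eps$.

If $k=1$, then \eqref{M2} gives $\|h\|_{L^2(A_+)}\le Ce(h)$, and the same $g$ with a fixed $J$ suffices.
\end{proof}

\section{Test fields with vanishing first-order sensitivity}

In this section we construct the certificate. We assume $k\ne1$; the case $k=1$ is treated in Subsection \ref{kone}.

\subsection{Products of interior solutions}

An \emph{interior solution} is a complex solution of $(\Delta+\omega_1^2)u=0$ near $\overline D$, where $\omega_1^2=\omega^2q/k$. By the Cauchy--Kovalevskaya theorem, its restriction to $D$ extends to a solution near $\overline D$, which is real if $u$ is real.

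Let $\cC$ be the complex span of the pairs $(\nabla u\odot\nabla u',uu')$ on $\overline D$, where $u,u'$ are interior solutions and $\odot$ is the symmetrized tensor product. Let $\overline\cC$ be its closure in $C^\infty(\overline D)$. By polarization, each real element of $\cC$ is a finite sum
\begin{equation}\label{Bs}
(B,s)=\sum_l\epsilon_l\,(\nabla u_l\otimes\nabla u_l,\,u_l^2),\qquad\epsilon_l=\pm1,\quad u_l\text{ real}.
\end{equation}
The extensions of the $u_l$ then define $B$ and $s$ on both sides of $\Sigma$.

\begin{Lemma}\label{family}
For every $\psi\in C^\infty(\overline D)$, the space $\overline\cC$ contains the pair
\[
s_\psi=\Delta\psi,\qquad B_\psi=\frac{(d-2)\nabla^2s_\psi+(\Delta s_\psi)I}{4(d-1)}+\frac{\omega_1^2}{d-1}\big(s_\psi I-\nabla^2\psi\big).
\]
\end{Lemma}

\begin{proof}
Extend $\psi$ to an element of $C_c^\infty(\R^d)$ and approximate its Fourier integral by Riemann sums. This reduces the claim to $\psi=e^{i\xi\cdot x}$ with $\xi\ne0$. Let $\lambda^2=\omega_1^2-|\xi|^2/4$, and let $e\perp\xi$ be a unit vector. The interior solutions $e^{i(\xi/2\pm\lambda e)\cdot x}$ give the pair
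\[
\big(\lambda^2e\otimes e-\tfrac14\xi\otimes\xi,\ 1\big)e^{i\xi\cdot x}.
\]
Average over an orthonormal basis of $\xi^\perp$ and multiply by $-|\xi|^2$.
\end{proof}

Near $\Sigma$ put
\[
p_0(B,s)=\kappa\big(k^{-1}\gamma^2B_{\nu\nu}+\tr_\tau B\big)-\varrho s .
\]
For a pair \eqref{Bs}, this function is continuous across $\Sigma$. Its restriction to $\Sigma$ is the density of the first shape derivative of $\sum\epsilon_l\cE(u_l,u_l)$. Using interior traces on $\Sigma$, define
\[
\cT(B,s)=p_0(B,s)\,\nu+(B\nu)_\tau .
\]

\begin{Lemma}\label{correct}
A real element of $\overline\cC$ with $\cT=0$ is the limit in $C^1(\overline D)$ of real elements of $\cC$ with $\cT=0$.
\end{Lemma}

\begin{proof}
For $a=1,\dots,d$ let $U_a=x_a$ if $\omega=0$, and $U_a=i\omega_1^{-1}e^{-i\omega_1x_a}$ otherwise. In both cases $\nabla U_a=e^{-i\omega_1x_a}e_a$. Consider the boundary value problem
\begin{equation}\label{bvp}
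(\Delta+\omega_1^2)V_a=0\ \text{ in }D,\qquad\cT\Big(\sum_a\nabla U_a\odot\nabla V_a,\ \sum_aU_aV_a\Big)=\mathbf f\ \text{ on }\Sigma .
\end{equation}
Freeze the coefficients at a boundary point and absorb the unimodular factors into $V$. The principal boundary operators become $\kappa(k\partial_\nu V_\nu+\dv_\tau V)$ and $\frac12(\partial_\nu V_\tau+\nabla_\tau V_\nu)$. A decaying mode $\hat Ve^{i\xi\cdot y+|\xi|t}$ in their kernel satisfies
\[
k|\xi|\hat V_\nu+i\xi\cdot\hat V_\tau=0,\qquad|\xi|\hat V_\tau+i\xi\hat V_\nu=0 .
\]
Then $(k+1)|\xi|\hat V_\nu=0$, so $\hat V=0$. Thus \eqref{bvp} satisfies the complementing condition.

We use two standard facts about such problems. First, they are Fredholm \cite[Theorem 20.1.2]{Hor}. So for a fixed large $n$, \eqref{bvp} is solvable with $\|V\|_{C^2(\overline D)}\le C\|\mathbf f\|_{H^n}$ for all $\mathbf f$ in a closed subspace $\mathcal Y\subset H^n(\Sigma;\mathbb C^d)$ of finite codimension. Second, when the boundary, the coefficients and $\mathbf f$ are analytic, $V$ extends analytically across $\Sigma$ \cite[\S6.6]{Mor}.

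Choose $\Psi_1,\dots,\Psi_M\in\cC$ such that the $\cT\Psi_i$ form a basis of the image of $\cT\cC$ in $H^n/\mathcal Y$. Let $\Phi_j\in\cC$ converge to the given element. Then $\cT\Phi_j\to0$ in $H^n$, so
\[
\cT\Phi_j=\sum_ic_{ji}\cT\Psi_i+\mathbf f_j,\qquad c_{ji}\to0,\quad\mathbf f_j\in\mathcal Y,\quad\mathbf f_j\to0 .
\]
Each $\mathbf f_j$ is analytic. Subtract from $\Phi_j$ the sum $\sum c_{ji}\Psi_i$ and the element of $\cC$ obtained by solving \eqref{bvp} with $\mathbf f=\mathbf f_j$. Then take real parts.
\end{proof}

\subsection{Construction of the certificate}

Write $B=B_+-B_-$ for the spectral decomposition into positive and negative parts, and set
\[
p=\kappa\big(k^{-1}\gamma^2\tr B_+-\tr B_-\big)-\varrho s .
\]
Given $r>0$, put $K=\emptyset$ in cases (a)--(c) of Theorem \ref{main}, and $K=\{t\le-r\}$ otherwise. Let $\cK$ be the closure of $D_r\setminus K$.

\begin{Proposition}\label{cert}
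There are $r,c>0$ and a pair \eqref{Bs}, whose $u_l$ are solutions in $D_{2r}\subset B_R$, such that:
\begin{enumerate}
\item[(i)] $p\operatorname{sgn}t\ge c|t|$ on $\cK$;
\item[(ii)] on $\Sigma$, from either side, $(B\nu)_\tau=0$, $B_{\nu\nu}>0$, and $B$ is negative definite on the tangent plane.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{Step 1: an isotropic state.} We find $(-\beta I,s_0)\in\overline\cC$ such that $\beta$ and $\varrho s_0$ are constant on $\Sigma$ and
\begin{equation}\label{H}
-(d-2)\beta<\varrho s_0/\kappa<k(d-2)\beta .
\end{equation}
We require \eqref{H} on $\Sigma$ in general, and on all of $\overline D$ in cases (b) and (c).

If $\omega=0$, take $-(I,|x|^2)$. If $\omega>0$, let $W>0$ solve $\Delta W=\frac{4\omega_1^2}{d-2}W$ in $D$, with $W=1$ on $\Sigma$. Lemma \ref{family}, applied to a linear combination of $|x|^2$ and $W$, gives for each constant $a$ the state
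\[
\beta=\frac W{d-2}-\frac ad,\qquad s_0=\frac{a-W}{\omega_1^2},\qquad\varrho s_0=\frac{k(q-1)}q(a-W).
\]
For $a=1$, \eqref{H} always holds on $\Sigma$. It holds on $\overline D$ for small $\omega$, because $W\to1$ uniformly as $\omega\to0$. For $a=0$ and $k>1$, \eqref{H} holds on $\overline D$ precisely when $1/k<q<k$.

\emph{Step 2: a boundary layer.} Let $\mathbb J=I+(d-2)\nu\otimes\nu$. On $\Sigma$ the equation $p_0(-\beta I+\alpha\mathbb J,s_0)=0$ reads
\[
k\big((d-1)\alpha-\beta\big)+(d-1)(\alpha-\beta)=\varrho s_0/\kappa .
\]
By \eqref{H} its root $\alpha_0$ lies in $(\beta/(d-1),\beta)$. Hence $-\beta I+\alpha_0\mathbb J$ has the properties in (ii).

Choose a smooth function $\alpha$ on $\R$ with $\alpha(0)=\alpha_0$, $\kappa\alpha'(0)>0$ and $\alpha=0$ on $(-\infty,-1]$. If $k>1$, take it nondecreasing. Let $F_\eps''''(t)=\alpha(t/\eps)$, with $F_\eps$ and its first three derivatives vanishing at $0$. These four functions are $O(\min(\eps,|t|))$ for bounded $t\le0$. Let $\psi=4(d-1)\zeta(t)F_\eps(t)$, where $\zeta$ is a fixed cutoff to a collar of $\Sigma$. Adding $(B_\psi,s_\psi)$ to the state of Step 1 gives an element of $\overline\cC$ of the form
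\[
(B^*,s^*)=\big(-\beta I+\alpha(t/\eps)\mathbb J,\ s_0\big)+\mathbf r_\eps,\qquad|\mathbf r_\eps|\le C\min(\eps,|t|),\quad|\nabla\mathbf r_\eps|\le C .
\]
It satisfies $\cT=0$ and the interior part of (ii). Whenever (ii) holds, $p$ is smooth on each side near $\Sigma$ and $p=p_0+O(t^2)$. Therefore, on the interior side of $\Sigma$,
\begin{equation}\label{slope}
p=0,\qquad\partial_tp=\kappa(k+1)(d-1)\alpha'(0)/\eps+O(1).
\end{equation}

In cases (b) and (c) we also have $p<0$ in $D$ for small $\eps$. Indeed, $p$ is Lipschitz in $(B,s)$, and along $-\beta I+\alpha\mathbb J$ it increases with $\alpha$ at a rate bounded below. For $-\eps\le t<0$ this gives
\[
p\le-c\big(\alpha_0-\alpha(t/\eps)\big)+C|t|\le(C-c'/\eps)|t|<0 .
\]
For $t<-\eps$ we have $p=-\kappa d\beta-\varrho s_0+O(\eps)$, which is negative by \eqref{H}.

\emph{Step 3: crossing the interface.} Let \eqref{Bs} be any pair with $\cT=0$. For $u=u_l$ put $j=\gamma\partial_tu$ and $e=\nabla_\tau u$. Both are continuous across $\Sigma$, so (ii) passes from the interior to the exterior side. Moreover $p_0=\kappa\sum\epsilon_l(j^2/k+|e|^2)-\varrho s$, and
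\[
\partial_tj=-\gamma\dv_\tau e-j\Delta t-\omega^2n_Du,\qquad\partial_t|e|^2=2\gamma^{-1}e\cdot\nabla_\tau j-2\nabla^2t(e,e).
\]
Since $\sum\epsilon_lje=0$ on $\Sigma$, we have there $-\sum\epsilon_lj\dv_\tau e=\sum\epsilon_le\cdot\nabla_\tau j=:\Lambda$. Consequently, on either side of $\Sigma$,
\[
\partial_tp_0=2\kappa\Big(\frac\gamma k+\frac1\gamma\Big)\Lambda+O(|B|+|\nabla s|),
\]
where the remainder involves interior traces only. The factor $\gamma/k+1/\gamma$ equals $1+1/k$ on both sides. So the two one-sided derivatives of $p_0$ differ by $O(|B|+|\nabla s|)$.

For $(B^*,s^*)$, the quantity $|B|+|\nabla s|$ is bounded on $\Sigma$ independently of $\eps$. Fix $\eps$ so small that the leading term in \eqref{slope} dominates. By Lemma \ref{correct}, choose a pair \eqref{Bs} with $\cT=0$ that is sufficiently close to $(B^*,s^*)$ in $C^1(\overline D)$. It satisfies (ii), and $p$ vanishes on $\Sigma$ with positive one-sided derivatives. In cases (b) and (c), the inequality $p<0$ in $D$ persists, by $C^1$ convergence of $p$ in a fixed inner collar and uniform convergence elsewhere. Taking $r$ small gives (i).
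\end{proof}

Call a real vector field $Y$ \emph{admissible} if it has compact support in $\Omega$, is smooth up to $\Sigma$ on each side, and $Y_\tau$ and $\gamma Y_\nu$ are continuous across $\Sigma$. Only values on $\cK$ will matter, so we insert cutoffs without comment. Gradients of real solutions are then admissible.

\begin{Corollary}\label{dec}
There are finitely many admissible fields $X_i$, $Z_a$ such that, on $\cK$,
\begin{gather*}
B=\sum_iX_i\otimes X_i-\sum_aZ_a\otimes Z_a,\\
\tilde p\operatorname{sgn}t\ge c|t|,\qquad\tilde p:=\kappa\Big(k^{-1}\gamma^2\sum_i|X_i|^2-\sum_a|Z_a|^2\Big)-\varrho s .
\end{gather*}
On $\Sigma$, the field $X=X_1$ is normal and nonzero, and the $Z_a$ are tangent and span the tangent plane.
\end{Corollary}

\begin{proof}
Near $\Sigma$ write $B_+=X\otimes X$ with $X\cdot\nu>0$, and let the $Z_a$ be the columns of $B_-^{1/2}$. By (ii) these fields are admissible, and $\tilde p=p$. On a compact set away from $\Sigma$, replace $B_\pm$ by uniformly close, smooth, positive definite matrices with the same difference, and take the columns of their square roots. Glue the two families with cutoffs satisfying $\zeta_1^2+\zeta_2^2=1$.
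\end{proof}

\section{Second-order sensitivity analysis for measurable perturbations}

In this section we prove that the certificate is coercive. We consider a sequence of measurable sets $E=E_j$ such that
\begin{equation}\label{seq}
K\subset E\subset D_r,\qquad0<m\to0,\qquad\delta(E)=o(m).
\end{equation}
We omit the index $j$. The symbols $O$ and $o$ refer to $j\to\infty$, with constants depending on the fixed fields involved.

\begin{Proposition}\label{key}
Under \eqref{seq}, $\displaystyle\liminf\,m^{-2}\,\mathrm{Re}\sum_l\epsilon_l\,\cE(u_l,u_l)>0$.
\end{Proposition}

Put $V=\int|\eta||t|$. We shall repeatedly use
\begin{equation}\label{trace}
\int|\eta||\varphi|\le CV^{1/2}\|\varphi\|_{H^{3/4}(\R^d)},\qquad\text{in particular}\quad m\le CV^{1/2}.
\end{equation}
Away from $\Sigma$ this is the Cauchy--Schwarz inequality. In a collar with coordinates $(y,t)$, it follows from $(\int|\eta|\,dt)^2\le4\int|\eta||t|\,dt$ and $\int_\Sigma\sup_t|\varphi|^2\le C\|\varphi\|_{H^{3/4}}^2$.

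\subsection{Correctors and their defects}

Assume $k\ne1$. Let $\dot H^1$ be the completion of $C_c^\infty(\R^d)$ in the norm $\|\nabla\varphi\|_{L^2}$. We write $\|\cdot\|_2$ for the norm of $L^2(\R^d,\gamma_E\,dx)$, and $|\cdot|_0$ for that of $L^2(B_{R_1})$. For a bounded field $Y$, define $v_Y\in\dot H^1$ by
\[
\int\gamma_E\nabla v_Y\cdot\nabla\varphi=\int\kappa\eta Y\cdot\nabla\varphi\qquad(\varphi\in\dot H^1),
\]
and set
\[
F_Y=\frac{\kappa\eta Y}{\gamma_E}-\nabla v_Y,\qquad S(Y,Y')=\int\kappa\eta Y\cdot(Y'-\nabla v_{Y'}).
\]
The form $S$ is symmetric, and $F_Y$ is orthogonal to all gradients. Since $\gamma\gamma_E=k$ where $\eta\ne0$,
\begin{equation}\label{bounds}
S(Y,Y)=\int\kappa\eta|Y|^2-\|\nabla v_Y\|_2^2=\int\kappa\eta\frac{\gamma^2}k|Y|^2+\|F_Y\|_2^2 .
\end{equation}
These are the arithmetic and harmonic mean bounds, with their exact defects. We measure the perturbation by
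\[
\Theta^2=V+\sum_i\|F_{X_i}\|_2^2+\sum_a\|\nabla v_{Z_a}\|_2^2 .
\]
Then $cm\le\Theta\le Cm^{1/2}$.

Let $\cR$ be the ring of continuous real functions with compact support in $\Omega$ that are smooth up to $\Sigma$ on each side. For $f\in\cR$, testing the equation for $v_Y$ with $f\varphi$ gives
\begin{equation}\label{I}
\int\kappa\eta fY\cdot\nabla\varphi=\int\gamma_Ef\nabla v_Y\cdot\nabla\varphi-\int\gamma_E\varphi F_Y\cdot\nabla f .
\end{equation}

\begin{Lemma}\label{struct}
Let $Y$ be admissible, and choose $f_Y\in C_c^\infty(\Omega)$ such that $Y-f_YX$ is tangent on $\Sigma$. Then
\begin{gather}
v_Y=f_Yv_X+z_Y,\qquad\|\nabla z_Y\|_2=O(\Theta),\qquad\|v_Y\|_{H^{1/4}(B_{R_1})}=O(\Theta),\label{s1}\\
\big\|F_Y-\kappa\eta(Y-f_YX)/\gamma_E\big\|_2=O(\Theta),\label{s2}\\
\Big|\int\eta\psi v_Y\Big|\le C\Theta\big(|v_Y|_0+|v_X|_0\big)\qquad\text{for each fixed }\psi\in\cR.\label{s3}
\end{gather}
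\end{Lemma}

\begin{proof}
We start from
\begin{equation}\label{gradX}
\nabla v_X=\kappa k^{-1}\eta\gamma X-F_X .
\end{equation}
The first term has compact support and is $O(\Theta)$ in $H^{-3/4}$, by \eqref{trace}. The second is $O(\Theta)$ in $L^2$. Applying $\Delta^{-1}\dv$ gives $\|v_X\|_{H^{1/4}(B_{R_1})}=O(\Theta)$.

By Corollary \ref{dec} we can write $Y=f_YX+\sum f_aZ_a+Y_0$, with $f_a\in C_c^\infty(\Omega)$ and $|Y_0|\le C|t|$. Then $\|\nabla v_{Y_0}\|_2\le CV^{1/2}$. For any bounded field $Y'$, \eqref{I} implies
\[
\int\gamma_E\nabla(fv_{Y'}-v_{fY'})\cdot\nabla\varphi=\int\gamma_E(\varphi F_{Y'}+v_{Y'}\nabla\varphi)\cdot\nabla f .
\]
For $Y'=X$ the right side is at most $C\Theta\|\nabla\varphi\|_2$, by the bounds on $F_X$ and $v_X$. The same holds for $Y'=Z_a$: write $\gamma_EF_{Z_a}=\kappa\eta Z_a-\gamma_E\nabla v_{Z_a}$ and use \eqref{trace}. Since $\|\nabla(f_av_{Z_a})\|_2=O(\Theta)$, this proves \eqref{s1}. The identity
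\[
F_Y-\kappa\eta(Y-f_YX)/\gamma_E=f_YF_X-v_X\nabla f_Y-\nabla z_Y
\]
then gives \eqref{s2}.

The field $\gamma X$ is continuous and nonzero on $\Sigma$. So there is a smooth field $\Xi$, compactly supported in $\Omega$, with $\kappa k^{-1}\gamma X\cdot\Xi=\psi$ on $\Sigma$. By \eqref{gradX},
\[
\eta\psi=\nabla v_X\cdot\Xi+F_X\cdot\Xi+\eta\,O(|t|).
\]
The last two terms are $O(\Theta)$ in $L^2$. For the first term, integration by parts gives
\[
\int(\nabla v_X\cdot\Xi)(f_Yv_X+z_Y)=-\frac12\int v_X^2\dv(f_Y\Xi)-\int v_X\dv(z_Y\Xi)=O(\Theta|v_X|_0).
\]
This proves \eqref{s3}.
\end{proof}

\begin{Lemma}\label{freq}
For real solutions $u,u'$ in $D_{2r}$,
\[
\Big|\cE(u,u')-S(\nabla u,\nabla u')+\varrho\int\eta uu'\Big|\le C\Theta\,\Theta',
\]
where $\Theta'=|v_X|_0+|v_{\nabla u}|_0+|v_{\nabla u'}|_0+\|\eta u\|_{H^{-1}}+\|\eta u'\|_{H^{-1}}=O(\Theta)$.
\end{Lemma}

\begin{proof}
The bound $\Theta'=O(\Theta)$ follows from \eqref{trace} and \eqref{s1}. Let $y_u\in\dot H^1$ solve $\int\gamma_E\nabla y_u\cdot\nabla\varphi=\varrho\int\eta u\varphi$, so that $\|\nabla y_u\|_2\le C\Theta'$. The function $w_u^0=y_u-v_{\nabla u}$ satisfies $a_E^0(w_u^0,\cdot)=-b(u,\cdot)$. It is harmonic outside $B_R$, so $|w_u^0|_*\le C\Theta'$. Since $a_E(w_u-w_u^0,\cdot)=-c_E(w_u^0,\cdot)$, Lemma \ref{small}(i) gives $|w_u|_*\le C\Theta'$. By symmetry of the forms,
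\begin{align*}
\cE(u,u')&=b(u,u')-a_E^0(w_u^0,w_{u'}^0)+c_E(w_u,w_{u'}^0)\\
&=S(\nabla u,\nabla u')-\varrho\int\eta uu'+\varrho\int\eta(uv_{\nabla u'}+u'v_{\nabla u})+O(\Theta'^2).
\end{align*}
Now apply \eqref{s3}.
\end{proof}

\subsection{Localization of the multiple scattering}

So far we have not used the smallness of the data. We now use it to show that the low frequencies of the correctors are negligible.

\begin{Lemma}\label{weak}
For each admissible $Y$ and each continuous $\psi$, we have $|v_Y|_0=o(\Theta)$ and $\|\eta\psi\|_{H^{-1}}=o(\Theta)$.
\end{Lemma}

\begin{proof}
The measures $\Theta^{-1}\eta\,dx$ have bounded mass, and $\Theta^{-1}\int|\eta||t|\le\Theta\to0$. Along a subsequence they therefore converge weakly to a signed measure $\mu$ on $\Sigma$.

By \eqref{s2}, $\nabla v_{Y'}$ differs from $\kappa\eta f_{Y'}X/\gamma_E$ by $O(\Theta)$ in $L^2$. Hence
\[
S(Y,Y')=\int\kappa\eta\Big(Y\cdot(Y'-f_{Y'}X)+\frac{\gamma^2}kf_{Y'}\,Y\cdot X\Big)+O(m^{1/2}\Theta).
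\]
The bracket is continuous across $\Sigma$, and so
\begin{equation}\label{first}
\Theta^{-1}S(Y,Y')\to\kappa\int_\Sigma\Big(Y_\tau\cdot Y'_\tau+\frac{\gamma^2}kY_\nu Y'_\nu\Big)d\mu .
\end{equation}
For real solutions $u,u'$ in $B_{2R_1}$, \eqref{data} and \eqref{seq} give $\cE(u,u')=o(\Theta)$. By Lemma \ref{freq} and \eqref{first},
\[
\int_\Sigma p_0(\nabla u\odot\nabla u',uu')\,d\mu=0 .
\]
By Lemma \ref{runge}, $\int_\Sigma p_0(B,s)\,d\mu=0$ for all $(B,s)\in\overline\cC$. Apply Lemma \ref{family} to the function equal to $a(y)t^4/24$ near $\Sigma$, with arbitrary $a\in C^\infty(\Sigma)$. It gives $p_0=\kappa(k+1)a/4$ on $\Sigma$. Hence $\mu=0$ for every such subsequence.

It follows that $\eta\psi/\Theta\to0$ in distributions. This sequence has fixed compact support and is bounded in $H^{-3/4}$, so it tends to zero in $H^{-1}$.

Next, given $g\in C_c^\infty(\R^d)$, let $\varphi\in\dot H^1$ solve $-\nabla\cdot(\gamma\nabla\varphi)=g$. Then $\nabla\varphi$ is admissible, and
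\[
\int gv_Y=\int\gamma\nabla v_Y\cdot\nabla\varphi=\int\kappa\eta(Y-\nabla v_Y)\cdot\nabla\varphi=S(\nabla\varphi,Y)=o(\Theta)
\]
by \eqref{first}. As $v_Y/\Theta$ is bounded in $H^{1/4}(B_{R_1})$, it tends to zero in $L^2(B_{R_1})$.
\end{proof}

\begin{Lemma}\label{local}
If finitely many admissible fields $Y_l$ and signs $\epsilon_l$ satisfy $\sum\epsilon_lY_l\otimes Y_l=0$ on $\cK$, then $\sum\epsilon_lS(Y_l,Y_l)=o(\Theta^2)$.
\end{Lemma}

\begin{proof}
For admissible $Y,Y'$ and $f\in\cR$, two applications of \eqref{I} give
\[
S(fY,Y')-S(Y,fY')=\int\gamma_E(v_{Y'}F_Y-v_YF_{Y'})\cdot\nabla f .
\]
By \eqref{s2}, the first term equals $\kappa\int\eta\psi v_{Y'}+O(\Theta|v_{Y'}|_0)$, where $\psi=(Y-f_YX)\cdot\nabla f$. We have $\psi\in\cR$, because $Y-f_YX$ is tangent on $\Sigma$. So this term is $o(\Theta^2)$, by \eqref{s3} and Lemma \ref{weak}. The second term is treated in the same way. Thus
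\[
S(fY,Y')=S(Y,fY')+o(\Theta^2).
\]

Let $\mathbb F$ be an invertible matrix field, smooth on each side of $\Sigma$, that equals $I+(\gamma^{-1}-1)\nu\otimes\nu$ near $\Sigma$. Its columns $\mathbb F_i$ are admissible, and $Y_l=\sum_iy_{li}\mathbb F_i$ with $y_{li}\in\cR$. Therefore
\[
\sum_l\epsilon_lS(Y_l,Y_l)=\sum_{i,i'}S\Big(\mathbb F_i,\ \sum_l\epsilon_ly_{li}y_{li'}\,\mathbb F_{i'}\Big)+o(\Theta^2).
\]
The inner sums vanish on $\cK$ by hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key} for $k\ne1$]
By Lemmas \ref{freq}, \ref{weak} and \ref{local} and Corollary \ref{dec},
\[
\sum_l\epsilon_l\cE(u_l,u_l)=\sum_iS(X_i,X_i)-\sum_aS(Z_a,Z_a)-\varrho\int\eta s+o(\Theta^2).
\]
Use the second expression in \eqref{bounds} for the $X_i$, and the first for the $Z_a$. The right side becomes
\[
\int\eta\tilde p+\sum_i\|F_{X_i}\|_2^2+\sum_a\|\nabla v_{Z_a}\|_2^2+o(\Theta^2).
\]
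Since $\eta=|\eta|\operatorname{sgn}t$, we have $\int\eta\tilde p\ge cV$. So the real part is at least $c\Theta^2-o(\Theta^2)$, and $\Theta\ge cm$. The proof is complete.
\end{proof}

\subsection{The case of a jump in the refractive index only}\label{kone}

Let $k=1$ and $\varrho\ne0$. Choose a smooth real $s^*$ on $\overline D$ such that $-\varrho s^*$ is negative in $D$, vanishes on $\Sigma$, and has positive normal derivative there. Every smooth function on $\overline D$ has the form $\Delta\psi$, so Lemma \ref{family} provides an element $(B^*,s^*)\in\overline\cC$.

The proof of Lemma \ref{correct} applies with $\cT(B,s)=s|_\Sigma$, and with \eqref{bvp} replaced by the Dirichlet problem $(\Delta+\omega_1^2)V_1=0$, $e^{i\omega_1x_1}V_1=\mathbf f$. Solutions are now $C^1$ across $\Sigma$. We thus obtain a pair \eqref{Bs} and $r>0$ such that the $u_l$ are solutions in $D_{2r}\subset B_R$ and $-\varrho s\operatorname{sgn}t\ge c|t|$ on $\overline{D_r}$.

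\begin{proof}[Proof of Proposition \ref{key} for $k=1$]
Put $\Theta=V^{1/2}$. By Lemma \ref{small}(i),
\[
\cE(u,u')=-\varrho\int\eta uu'+O\big(\|\eta u\|_{H^{-1}}\|\eta u'\|_{H^{-1}}\big),
\]
and the remainder is $O(\Theta^2)$ by \eqref{trace}. As in Lemma \ref{weak}, any weak limit $\mu$ of $\Theta^{-1}\eta\,dx$ is carried by $\Sigma$ and annihilates all products $uu'$. By Lemmas \ref{runge} and \ref{family}, $\mu=0$. Hence the remainder is $o(\Theta^2)$, and
\[
\mathrm{Re}\sum_l\epsilon_l\cE(u_l,u_l)=-\varrho\int\eta s+o(V)\ge cV\ge c'm^2 .\qedhere
\]
\end{proof}

\section{H\"older stability and super-resolution}

In this section we assemble the proof of the main theorem and derive its consequences.

\subsection{Proof of Theorem \ref{main}}

First consider sets with $K\subset E\subset D_r$ and $m\le m_0$. Write $u_l=u_{f_l}$, and apply Lemma \ref{runge} to $f_l$ on $\overline{D_r}$, whose complement is connected since $r$ is small. By \eqref{scat} we obtain $h_l\in\cH$ with
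\[
\|u_l-u_{h_l}\|_{H^1(D_r)}\le C\eps,\qquad\|h_l\|\le C\eps^{-\sigma}.
\]
Lemma \ref{small}(i) and \eqref{data} give $|\cE(u_l,u_l)|\le C(\eps+\delta(E)\eps^{-2\sigma})$. Optimizing in $\eps$,
\begin{equation}\label{upper}
|\cE(u_l,u_l)|\le C\delta(E)^{\theta_0},\qquad\theta_0=\frac1{1+2\sigma}.
\end{equation}

We claim that
\begin{equation}\label{loc}
|D\triangle E|\le C\delta(E)^{\theta_0/2}\qquad\text{whenever }K\subset E\subset D_r .
\end{equation}
Otherwise there is a sequence of such sets with $m_j>j\,\delta(E_j)^{\theta_0/2}$. Then $\delta(E_j)\to0$, and $m_j\to0$ by Proposition \ref{qual}. So \eqref{seq} holds. But \eqref{upper} gives $\cE(u_l,u_l)=o(m_j^2)$, which contradicts Proposition \ref{key}.

Now let $E\subset B_R$ be arbitrary, and put $\eps=\delta_N(E)+e^{-N}+|K\setminus E|$. We may assume that $\eps$ is small, and then $m$ is small by Proposition \ref{qual}. Lemma \ref{small}(iv) gives $\delta(E)\le C\eps^{c_1}$. Let $E'=(E\cap D_r)\cup K$. By Proposition \ref{ext}, $|E\triangle E'|\le C\eps^{c_2}$. By Lemma \ref{small}(iii), $\delta(E')\le C\eps^{c_3}$. Applying \eqref{loc} to $E'$ proves \eqref{mainest}. \qed

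\subsection{Consequences}

Given $c_0,r_0>0$, let $\mathcal A$ be the class of nonempty open sets $E\subset B_R$ such that
\[
\min\big(|B(x,\rho)\cap E|,\ |B(x,\rho)\setminus E|\big)\ge c_0\rho^d\qquad(x\in\partial E,\ 0<\rho\le r_0).
\]
Every uniformly Lipschitz class, including the classes in \cite{AD,DR}, is contained in such a class. No connectedness is assumed.

\begin{Corollary}\label{lip}
For all $k,q,\omega$ with $(\kappa,\varrho)\ne(0,0)$, there are $C,\theta>0$ such that
\[
|D\triangle E|+d_{\mathrm{Haus}}(\partial D,\partial E)\le C\big(\delta_N(E)+e^{-N}\big)^\theta\qquad(E\in\mathcal A,\ N\in\mathbb N\cup\{\infty\}).
\]
\end{Corollary}

\begin{proof}
We may assume that $\delta_N(E)+e^{-N}$ is small, and then so is $m$. Suppose a point of one boundary lies at distance $\rho$ from the other. The density conditions for $D$ and $E$ give $m\ge c\min(\rho,r_0)^d$. Hence $d_{\mathrm{Haus}}(\partial D,\partial E)\le Cm^{1/d}$. In particular, $\partial E$ misses a fixed neighbourhood of $K$. As $m$ is small, this forces $K\subset E$, and Theorem \ref{main} applies.
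\end{proof}

\begin{Corollary}
Let $\omega>0$. Suppose that $E\in\mathcal A$, or that $E\subset B_R$ is measurable and one of (a)--(c) holds. If the far-field patterns of $D$ and $E$ differ by at most $\eps$ in $L^2(\mathbb S^{d-1}\times\mathbb S^{d-1})$, with $\eps$ small, then
\[
|D\triangle E|\le C\exp\Big(-c\,\frac{|\log\eps|}{\log|\log\eps|}\Big).
\]
\end{Corollary}

\begin{proof}
The far-field pattern is a constant multiple of $\cM_E$ evaluated on two plane waves. Each $f\in\cH_N$ is a Herglotz wave whose density has norm at most $(CN)^N\|f\|$. So $\delta_N(E)\le(CN)^{2N}\eps$. Take $N=\lfloor|\log\eps|/(8\log|\log\eps|)\rfloor$.
\end{proof}

In electrostatics, the competitor need not even be an inclusion.

\begin{Corollary}
Let $\omega=0$ and $k>1$. Let $\tilde\gamma$ be a measurable scalar conductivity with $1\le\tilde\gamma\le k$ and $\tilde\gamma=1$ outside $B_R$. Define $\delta_N(\tilde\gamma)$ from its GPTs as before. Then
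\[
\|\tilde\gamma-\gamma_D\|_{L^1}\le C\big(\delta_N(\tilde\gamma)+e^{-N}\big)^\theta .
\]
\end{Corollary}

\begin{proof}
Each value in $[1,k]$ is the effective conductivity of an isotropic mixture of the phases $1$ and $k$. By the local characterization of two-phase $H$-limits \cite[Chapter 2]{All}, there are sets $E_j\subset B_R$ such that $\gamma_{E_j}$ $H$-converges to $\tilde\gamma$, the functions $\chi_{E_j}$ converge weak-$*$ to some $\vartheta$, and
\[
(1-\vartheta+\vartheta/k)^{-1}\le\tilde\gamma\le1+\kappa\vartheta .
\]
These bounds give $|\tilde\gamma-\gamma_D|\le C|\vartheta-\chi_D|$. Moreover $|D\triangle E_j|\to\int|\vartheta-\chi_D|$, and $\delta_N(E_j)\to\delta_N(\tilde\gamma)$ for finite $N$. Apply Theorem \ref{main}(c) and let $j\to\infty$. The case $N=\infty$ follows by letting $N\to\infty$.
\end{proof}

\subsection{The role of the hypotheses}

Analyticity cannot be replaced by smoothness. We prove this by combining the entropy argument of \cite{Man,DR} with Baire's theorem. For $\rho$ in a small $C^1$-open neighbourhood $\mathcal U$ of $0$ in $C^\infty(\Sigma)$, let $D^\rho$ be the set bounded by $\{y+\rho(y)\nu(y):y\in\Sigma\}$. Forms are measured in the operator norm on $\cH\times\cH$.

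\begin{Proposition}
For $\rho$ in a residual subset of $\mathcal U$, there are no $C,\theta>0$ such that
\[
|D^\rho\triangle D^{\rho'}|\le C\|\cM_{D^\rho}-\cM_{D^{\rho'}}\|^\theta\qquad\text{for all }\rho'\in\mathcal U .
\]
\end{Proposition}

\begin{proof}
Let $\mathcal F_j$ be the set of $\rho$ for which the estimate holds with $C=j$ and $\theta=1/j$. It is closed by Lemma \ref{small}(iii), and it suffices to show that it has empty interior.

Otherwise it contains all smooth functions in some $C^l$ ball. Add to the centre arbitrary subfamilies of $ch^{1-d}$ disjoint bumps of width $h$ and height $h^{l+1}$. For small $h$ this produces $2^{ch^{1-d}}$ elements of $\mathcal F_j$, whose inclusions differ pairwise in measure by at least $ch^{l+d}$. Their forms are therefore separated by $h^{M}$, for some $M$ independent of $h$.

By Lemma \ref{small}(iv), each form is determined up to $h^M/4$ by a bounded matrix with $O(|\log h|^{2d-2})$ entries. So such a separated family has at most $\exp(C|\log h|^{2d-1})$ members. This is a contradiction for small $h$.
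\end{proof}

\begin{Remark}
Outside cases (a)--(c), we do not know whether the term $|K\setminus E|$ can be dropped for arbitrary measurable $E$. For $\omega=0$, $k<1$ and star-shaped $D$, our method cannot drop it. Indeed, $\mathbb S=B-\frac12(\tr B)I$ is divergence free in $D$, and Proposition \ref{cert}(ii) gives $\mathbb S\nu=\mathbb S_{\nu\nu}\nu$ with $\mathbb S_{\nu\nu}>0$ on $\Sigma$. Hence
\[
(1-d/2)\int_D\tr B=\int_\Sigma(x\cdot\nu)\,\mathbb S_{\nu\nu}>0 ,
\]
whereas $p<0$ in $D$ would force $\tr B>0$.
\end{Remark}

\begin{Remark}
The material constants are assumed known, and the compactness arguments do not give explicit values of $C$ and $\theta$. The estimate holds along the whole boundary, so super-resolution does not require high curvature. How the constants depend on curvature, which is the question raised by \cite{ACL} at the linearized level, remains open.
\end{Remark}

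\end{document}
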